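\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\title{Uniform accuracy of optimal order for dissipative systems\\ and hyperbolic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Dt}{\Delta t}
\newcommand{\dpt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Diag}{\operatorname{Diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
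\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit exponential schemes of arbitrarily high order $q$ for nonlinear relaxation systems. Their cost and their error are independent of the relaxation time $\eps\in(0,1]$, initial layer included. For differential equations, this removes from a theorem of Chartier, Lemou and Tr\'emant the requirements that the stiff matrix be diagonal with integer entries, that the vector field be analytic, and that $\eps$ and the final time be small. With $N$ evaluations of a $C^q$ vector field the error is $\bigO(N^{-q})$. This rate is optimal, and among the constant matrices that generate a bounded semigroup, those we cover are exactly those for which it can be reached. The same theorem applies to smooth solutions of quasilinear hyperbolic systems with a nonlinear relaxation term, in any space dimension and under a hyperbolic CFL condition.
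\end{abstract}

\section{Introduction}

This paper deals with the numerical solution of stiff systems
\begin{equation}\label{eq:ode}
\dot x^\eps=a(x^\eps,z^\eps),\qquad \dot z^\eps=-\frac1\eps Az^\eps+b(x^\eps,z^\eps),
\end{equation}
where $x^\eps\in\R^{d_x}$, $z^\eps\in\R^{d_z}$ and $\eps\in(0,1]$, and of their counterparts with a space variable $y\in\T^D=(\R/\mathbb Z)^D$. With $u=(x,z)\in\R^d$ and $\partial_j=\partial/\partial y_j$, we write both as
\begin{equation}\label{eq:pb}
\dpt u^\eps=-\frac1\eps\Lambda(u^\eps)u^\eps+f(u^\eps),\qquad u^\eps(0)=u_0,
\end{equation}
where
$$
\Lambda(u)=\begin{pmatrix}0&0\\0&A(u)\end{pmatrix},\qquad f(u)=g(u)-\sum_{j=1}^D B_j(u)\partial_ju .
$$
Problem~\eqref{eq:ode} is the case where $D=0$ and $A$ is constant. For $D\geq1$ the class contains the relaxation system of Jin and Xin~\cite{JX95} and the Broadwell model. The initial datum need not be near the equilibrium set $\{z=0\}$, so the solution starts with a layer of width $\eps$.

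A scheme of classical order $q$ usually has a lower order when its error is maximized over $\eps$. A method free of this order reduction, and whose cost does not depend on $\eps$, is called \textit{uniformly accurate}. Chartier, Lemou and Tr\'emant~\cite{CLT22} obtained such methods for~\eqref{eq:ode}. They split the solution into a macro part and a micro part of size $\eps^{n+1}$, and they integrate both with an exponential Runge-Kutta scheme of order $n+1$. In their main result, \cite[Theorem~3.3]{CLT22}, $A$ is diagonal with positive integer entries and $f$ is analytic. The conclusion holds for $\eps$ below a threshold $\eps_n$ and up to a time $T_n$. The decomposition has to be derived beforehand from $f$ and its derivatives, and the theorem does not apply to partial differential equations. A related decomposition for linear problems with quasi-periodic and decaying coefficients is given in~\cite{BJT23}.

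For hyperbolic systems, uniform accuracy of implicit-explicit schemes was proved by Hu and Shu~\cite{HS21,HS23}, by Ma, Huang and Yong~\cite{MHY23} and by Ma and Huang~\cite{MH24}. These error estimates concern linear systems in one space dimension and orders up to four. In~\cite{HS21,HS23,MHY23} the data are well prepared or the scheme is started after the layer, and the time step is bounded by a multiple of the square of the mesh size. Huo~\cite{Huo26} reaches order four for arbitrary data, again for linear systems, by using the exact slow projection and the exact fast semigroup on a fixed set of Fourier modes. For nonlinear systems, the analyses we know concern schemes of low order, see for instance~\cite{CJR97,Mah26}.

\medskip
For every integer $q>1+D/2$ we construct an explicit scheme for~\eqref{eq:pb}. It takes $\bigO(1/\Dt)$ steps with a fixed number of stages, on a grid whose mesh size is proportional to $\Dt$, and returns a function $U$ defined at all times. Our main result, Theorem~\ref{thm:main}, states that
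\begin{equation}\label{eq:intro}
\sup_{0<\eps\le1}\ \sup_{0\le t\le T}\|U(t)-u^\eps(t)\|\le C\Dt^q ,
\end{equation}
where $\|\cdot\|$ is the discrete $L^2$ norm. It improves on the results above as follows.
\begin{itemize}
\item For $D=0$, the matrix $A$ is any matrix whose eigenvalues have positive real parts, and it may depend on the state. The field $f$ is only $C^q$, and its derivatives are never evaluated. The time $T$ is any time up to which the solutions stay bounded and relax. For constant $A$ the error on $z^\eps$ is even $\bigO(\eps\Dt^q)$, which is the full order in the modified norm of~\cite{CLT22}.
\item For $D\ge1$, the estimate holds for smooth solutions of systems~\eqref{eq:pb} that satisfy the structural stability condition of Yong~\cite{Yon99}. To our knowledge, it is the first proof of uniform accuracy of arbitrary order for nonlinear hyperbolic relaxation systems.
\item For $D=0$ and a constant matrix $\Lambda$, neither the rate nor the spectral condition can be improved. If $\Lambda$ has a nonzero imaginary eigenvalue, then no deterministic method with $N$ evaluations of a $C^q$ field has a uniform error better than $cN^{-q/2}$ (Theorem~\ref{thm:lower}).
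\end{itemize}
There is a price. While~\cite{CLT22} allows any time mesh, ours contains up to $1/\Dt$ additional points, placed in the layer.

Several ingredients are classical. Meshes graded in a layer go back to Bakhvalov~\cite{Bak69} and are a standard tool for singularly perturbed differential equations~\cite{RST08}. The scheme iterates an exponential collocation formula~\cite{HO05}, as deferred correction methods do~\cite{DGR00,Buv20}. It freezes the stiff matrix at each step, in the spirit of~\cite{HOS09}. In space we use centered differences with the dissipation of Kreiss and Oliger~\cite{KO73}, and the passage from linear stability to nonlinear convergence follows Strang~\cite{Str64}. The main new point is a stability estimate for an explicit scheme of arbitrary order which is uniform in the ratio $\Dt/\eps$ (Lemma~\ref{lem:stab}). To obtain it, we compute the stages by an orthogonal projection in time, a device familiar from Galerkin and energy-preserving methods~\cite{Hai10}. The transport term then drops out of the energy balance whatever the stiffness. What remains is the error due to stopping the iteration, and the artificial dissipation absorbs it.

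\medskip
Here is the plan of the paper. Section~\ref{sec:layer} states the assumptions, bounds the derivatives of the solution across the layer and introduces the mesh. Section~\ref{sec:scheme} defines the scheme and proves~\eqref{eq:intro}. Section~\ref{sec:pde} checks the assumptions for hyperbolic systems with smooth data and treats two examples. Section~\ref{sec:opt} contains the lower bounds and a comparison with~\cite{CLT22} in the modified norm.

\section{Estimates across the initial layer}\label{sec:layer}

This section collects what we need to know about the exact solution. The assumptions are stated in Subsection~\ref{sub:assump}. In Subsection~\ref{sub:der} we control all derivatives by powers of one weight, and in Subsection~\ref{sub:mesh} we adapt the mesh to this weight.

\subsection{Definitions and assumptions}\label{sub:assump}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_r$ for the norm of $C^r(\T^D)$. The two blocks of a vector $v\in\R^d$ are $v_x$ and $v_z$. When $D=0$ the torus is a point and all norms in $y$ reduce to $|\cdot|$.

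\begin{assumption}\label{hyp:struct}
The integer $q$ satisfies $q>1+D/2$. The maps $A$, $B_j$ and $g$ are of class $C^q$ on $\R^d$ and are bounded together with their derivatives up to that order. There are constants $\mu_0,s_0>0$, a compact set $\K\subset\R^d$ which contains $(x,0)$ whenever it contains $(x,z)$, and a Lipschitz map $S$ from $\K$ to the symmetric matrices, such that for all $u=(x,z)\in\K$:
\begin{enumerate}[(i)]
\item the eigenvalues of $A(x,0)$ have real parts at least $\mu_0$;
\item $S(u)\ge s_0I$, and the matrices $S(u)B_j(u)$ are symmetric;
\item $\langle S(x,0)\xi,\Lambda(x,0)\xi\rangle\ge0$ for all $\xi\in\R^d$.
\end{enumerate}
\end{assumption}

The global bounds are harmless, since the coefficients can be cut off away from $\K$. Every smooth source term $(0,r(x,z))$ with $r(x,0)=0$ can be written as $-\Lambda(u)u$. For such a source, the structural stability condition of~\cite{Yon99} consists of (ii) and a strict form of (iii), and it implies (i).

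\begin{assumption}\label{hyp:sol}
There are $T,M>0$ such that, for every $\eps\in(0,1]$, Problem~\eqref{eq:pb} has a solution $u^\eps\in C^{q+1}([0,T]\times\T^D)$ with values in $\K$, and
$$
\sup_{0\le t\le T}\|u^\eps(t)\|_{q+1}\le M,\qquad \sup_{y\in\T^D}\int_0^T|z^\eps(t,y)|\dd t\le M\eps .
$$
\end{assumption}

The second bound says that the solution does relax. If $A$ is constant, it follows from the first by Duhamel's formula. For~\eqref{eq:ode}, the assumption therefore only asks that the solutions stay in $\K$, as is also assumed in~\cite{CLT22}. For $D\ge1$ it is verified in Proposition~\ref{prop:exist}. The coefficients and $u_0$ may depend on $\eps$, as long as the bounds in both assumptions are uniform.

We fix two numbers $\beta,\mu$ with $0<(q+1)\beta<\mu<\mu_0$. From now on we drop the superscript $\eps$. The letter $C$ denotes constants that depend only on the bounds in the assumptions and on the fixed parameters of the method, and never on $\eps$, $\Dt$ or the index of the step.

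By Cauchy's formula on a contour in $\{\operatorname{Re}\zeta\ge\mu\}$,
\begin{equation}\label{eq:semigroup}
\big|\partial_x^\alpha e^{-\tau A(x,0)}\big|\le Ce^{-\mu\tau}\qquad(\tau\ge0,\ |\alpha|\le q)
\end{equation}
for $(x,0)$ in a fixed neighborhood of $\K$. Let $P(x)$ be the positive definite solution of the Lyapunov equation $P(A(x,0)-\mu)+(A(x,0)-\mu)^TP=I$. It is a smooth function of the matrix $A(x,0)$. If $u(t)$ is a $C^1$ path in $\K$ and $\eps\dot\xi=-A(u)\xi$, then $V=\langle P(x)\xi,\xi\rangle$ satisfies
\begin{equation}\label{eq:lyap}
\dot V\le\Big(-\frac{2\mu}\eps+C\frac{|z|}\eps+C|\dot x|\Big)V .
\end{equation}
For $D=0$, conditions (ii) and (iii) follow from (i) by taking $S=\Diag(I,P(x))$.

\subsection{Bounds on the derivatives of the solution}\label{sub:der}

We use the weight
$$
\omega(t)=1+\frac1\eps e^{-\beta t/\eps}.
$$
It is decreasing, and $\omega(s)\le e^{\beta(t-s)/\eps}\omega(t)$ for $s\le t$.

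\begin{lemma}\label{lem:der}
For $0\le k\le q$ and $t\in[0,T]$,
\begin{align}
\|\dpt^ku\|_{q+1-k}+\|\dpt^kf(u)\|_{q-k}&\le C\omega^k,\label{eq:a}\\
\|\dpt^kz\|_{q-k}+\|\dpt^k(A(u)z)\|_{q-k}&\le C\eps\,\omega^{k+1}.\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
The equation on $x$ is not stiff, so $|\dpt x|\le C$. By~\eqref{eq:lyap} and Assumption~\ref{hyp:sol}, the propagator of $\eps\dot\xi=-A(u(t,y))\xi$ from $s$ to $t$ is bounded by $Ce^{-\mu(t-s)/\eps}$, uniformly in $y$.

We argue by induction on $k$. Suppose that the bound on $\dpt^lu$ in~\eqref{eq:a} holds for $l\le k$, and that~\eqref{eq:b} holds at all ranks $l<k$. For $k=0$ this is Assumption~\ref{hyp:sol}. The chain rule gives
$$
\|\dpt^lf(u)\|_{q-l}+\|\dpt^lA(u)\|_{q-l}\le C\omega^l\qquad(l\le k).
$$
For $|\alpha|\le q-k$, the function $\xi=\dpt^k\partial_y^\alpha z$ solves $\eps\dpt\xi=-A(u)\xi+R$. Here $R$ is the sum of $\eps\,\dpt^k\partial_y^\alpha f(u)_z$ and of multiples of the products
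$$
\dpt^l\partial_y^{\alpha'}\big(A(u)\big)\ \dpt^{k-l}\partial_y^{\alpha-\alpha'}z,\qquad (l,\alpha')\ne(0,0).
$$
By an inner induction on $|\alpha|$ we have $|R|\le C\eps\omega^{k+1}$. Moreover $|\xi(0)|\le C\omega(0)^k\le C\eps\omega(0)^{k+1}$. Since $(k+1)\beta<\mu$, Duhamel's formula yields
$$
|\xi(t)|\le Ce^{-\mu t/\eps}\eps\omega(0)^{k+1}+C\int_0^te^{-\mu(t-s)/\eps}\omega(s)^{k+1}\dd s\le C\eps\omega(t)^{k+1}.
$$
With the Leibniz rule, this proves~\eqref{eq:b} at rank $k$. Differentiating~\eqref{eq:pb} $k$ times in $t$ then gives $\|\dpt^{k+1}u\|_{q-k}\le C\omega^{k+1}$.
\end{proof}

\subsection{Polynomial approximation on a graded mesh}\label{sub:mesh}

Fix $C_0\ge T+2$ and let $0<\Dt\le1$. A mesh $0=t_0<\dots<t_N=T$ is \textit{admissible} if
\begin{equation}\label{eq:mesh}
t_{n+1}-t_n\le\Dt,\qquad e^{-\beta t_n/\eps}-e^{-\beta t_{n+1}/\eps}\le\Dt,\qquad N\le C_0/\Dt .
\end{equation}
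For example, one may take $T$ together with all the points
$$
j\Dt\qquad\text{and}\qquad-\frac\eps\beta\log(1-j\Dt),\qquad j=0,1,2,\dots,
$$
that are defined and lie in $[0,T]$.

Consider one step $I=[t_n,t_{n+1}]$, of length $h$, and put $\sigma=\min(1,h/\eps)$. Then
\begin{equation}\label{eq:step}
\int_I\omega\le C\Dt,\qquad \sigma\eps\,\omega(t_n)\le e^\beta\int_{t_n}^{t_n+\min(h,\eps)}\omega\le C\Dt .
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(I)$ onto the polynomials of degree less than $q$. Let $\I$ be the interpolation at the times $t_n+c_ih$, where $c_1,\dots,c_q\in[0,1]$ are fixed and distinct. Both operators act in time only. They reproduce the polynomials of degree less than $q$, and they are bounded for the supremum norm on $I$, independently of $h$.

\begin{lemma}\label{lem:approx}
Let $1\le k\le q$, and suppose that $\|\dpt^k\phi\|_r\le L\omega^k$ on $I$. Then, on $I$,
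$$
\|\phi-\Pi\phi\|_r+\|\phi-\I\phi\|_r\le CL\Dt^k .
$$
\end{lemma}

\begin{proof}
The argument is that of de Boor~\cite{dB73}. As $\omega$ decreases, $(s-t)\omega(s)\le\int_t^s\omega$. The remainder of the Taylor expansion of $\phi$ of degree $k-1$ at the right endpoint of $I$ is therefore at most
$$
\frac L{(k-1)!}\int_t^{t_{n+1}}(s-t)^{k-1}\omega(s)^k\dd s\le\frac L{k!}\Big(\int_I\omega\Big)^k .
$$
We conclude with~\eqref{eq:step} and the properties of $\Pi$ and $\I$.
\end{proof}

\section{An explicit scheme of arbitrary order}\label{sec:scheme}

In Subsection~\ref{sub:def} we define the scheme and study a single step: its consistency, its linearization and the stability of the latter. The global error estimate is the subject of Subsection~\ref{sub:ua}.

\subsection{Definition and properties of the scheme}\label{sub:def}

Set
$$
p=\lfloor q/2\rfloor+1,\qquad m=2p-1\in\{q,q+1\}.
$$
We use the uniform grid of $\T^D$ with mesh size $\delta$, where $1/\delta$ is an integer, and we take $\Dt=\lambda\delta$ for a fixed CFL number $\lambda\in(0,1]$. Grid functions are measured by $\|v\|^2=\langle v,v\rangle=\delta^D\sum_y|v(y)|^2$, or by their maximum $\|v\|_0$, so that $\|v\|\le\|v\|_0\le\delta^{-D/2}\|v\|$.

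Let $E_j$ be the shift by $\delta$ in the direction $y_j$, and let $G_j=E_j-1$. Let $\partial_j^\delta=\delta^{-1}\sum_{l=1}^p\kappa_l(E_j^l-E_j^{-l})$ be the centered difference quotient of order $2p$. We replace $f$ by
$$
f_\delta(w)=g(w)-\sum_jB_j(w)\partial_j^\delta w-\frac1\delta\sum_j(G_j^*G_j)^pw .
$$
If $D=0$, then $f_\delta=f$ and $\lambda$ plays no role. The formula makes sense both on the grid and on the whole torus. Since $2p\ge q+1$, Taylor's formula gives, for $1\le k\le q$,
\begin{equation}\label{eq:fd}
\|f_\delta(u)-f(u)\|_{q-k}\le C\Dt^k,\qquad \|f_\delta(w)-f_\delta(w')\|_{q-k}\le C\|w-w'\|_{q-k+1},
\end{equation}
where $u$ is the exact solution and $w,w'$ range over a bounded subset of $C^{q-k+1}$.

To advance from a value $v$ at time $t_n$, we freeze the stiff matrix at $\Lambda_v=\Lambda(v_x,0)$ and put
$$
\rho_v(w)=(\Lambda(w)-\Lambda_v)w,\qquad \V_v\phi(t)=\int_{t_n}^te^{-(t-s)\Lambda_v/\eps}\phi(s)\dd s .
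$$
Note that $\rho_v=0$ when $A$ is constant. For $t\in I$ and $k=1,\dots,m$ we define
\begin{equation}\label{eq:scheme}
U^0(t)=e^{-(t-t_n)\Lambda_v/\eps}v,\qquad U^k=U^0+\V_v\,\I\Big[\Big(f_\delta-\frac1\eps\rho_v\Big)\big(\Pi U^{k-1}\big)\Big].
\end{equation}
The numerical solution on $I$ is $U=U^m$, and the next step starts from $U^m(t_{n+1})$. The first step starts from the values of $u_0$ on the grid.

\begin{remark}
The scheme is explicit, and a step costs $mq$ evaluations of $f_\delta$ and $\rho_v$. Let $\varphi_j(Z)=\sum_{i\ge0}Z^i/(i+j)!$. The identity
$$
\int_0^1\frac{(1-\theta)^l}{l!}\,\theta^j\varphi_j(\theta Z)\dd\theta=\varphi_{j+l+1}(Z)
$$
shows that the coefficients of the stages $\Pi U^k(t_n+c_ih)$ and of $U^m(t_{n+1})$ are fixed linear combinations of the matrices $\varphi_j(-h\Lambda_v/\eps)$, $0\le j\le2q$. These are $d\times d$ matrices, computed pointwise on the grid.
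\end{remark}

In the rest of this subsection the step $I$ is fixed, $\Dt$ is small, and bounds on functions of time hold uniformly on $I$. We put $\bar v=u(t_n)$, and a bar indicates the objects $\bar\Lambda,\bar\rho,\bar\V,\bar U^k$ built from $v=\bar v$. They are defined on the whole torus. By Lemma~\ref{lem:der} and~\eqref{eq:step},
\begin{equation}\label{eq:small}
\|u(t)-\bar v\|_q\le C\Dt\quad(t\in I),\qquad \sigma\|\bar v_z\|_q\le C\Dt .
\end{equation}
If $\|v-\bar v\|_0\le\Dt$, then~\eqref{eq:semigroup} gives
\begin{equation}\label{eq:duh}
\|\V_v\phi\|\le Ch\sup_I\|\phi\|,\qquad\text{and}\qquad \frac1\eps\|\V_v\phi\|\le C\sigma\sup_I\|\phi\|\quad\text{if }\phi_x=0 .
\end{equation}
The same bounds hold for $\|\cdot\|_0$ and, when $v=\bar v$, for $\|\cdot\|_r$ with $r\le q$.

We say that $w$ is \textit{close in $C^r$} if $\|w-\bar v\|_r\le C\Dt$, and simply \textit{close} when $r=0$. If $w$ is close, then so is $\Pi w$. Since $\Dt\le\delta$, a close function satisfies
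\begin{equation}\label{eq:close}
\|G_jw\|_0\le C\delta,\qquad \|f_\delta(w)\|_0\le C,\qquad \sigma\|w_z\|_0\le C\Dt .
\end{equation}
The principal part of $f_\delta$ near $\bar v$ is the linear operator
$$
\B=-\sum_jB_j(\bar v)\partial_j^\delta-\frac1\delta\sum_j(G_j^*G_j)^p .
$$
Its norm is at most $C/\delta$, and it vanishes if $D=0$.

\begin{lemma}\label{lem:lip}
If $w$ and $w'$ are close, then
\begin{align}
\|f_\delta(w)-f_\delta(w')-\B(w-w')\|&\le C\|w-w'\|,\label{eq:lipf}\\
\sigma\|\bar\rho(w)-\bar\rho(w')\|&\le C\Dt\,\|w-w'\|,\label{eq:liprho}
\end{align}
and likewise for $\|\cdot\|_0$. If they are close in $C^r$ with $r\le q-1$, then~\eqref{eq:liprho} also holds for $\|\cdot\|_r$.
\end{lemma}

\begin{proof}
The function on the left of~\eqref{eq:lipf} is
$$
g(w)-g(w')-\sum_j\big(B_j(w)-B_j(\bar v)\big)\partial_j^\delta(w-w')-\sum_j\big(B_j(w)-B_j(w')\big)\partial_j^\delta w' .
$$
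We have $\|B_j(w)-B_j(\bar v)\|_0\le C\delta$ and $\|\partial_j^\delta w'\|_0\le C$, and $\partial_j^\delta$ has norm at most $C/\delta$. This proves~\eqref{eq:lipf}. Next,
$$
\bar\rho(w)-\bar\rho(w')=(\Lambda(w)-\bar\Lambda)(w-w')+(\Lambda(w)-\Lambda(w'))w' ,
$$
and the last term involves $w'$ as a factor only through $w'_z$. Both $\|\Lambda(w)-\bar\Lambda\|_r$ and $\|w'_z\|_r$ are at most $C(\Dt+\|\bar v_z\|_r)$. We conclude with~\eqref{eq:small}.
\end{proof}

Each iteration gains one power of $\Dt$ and loses one space derivative.

\begin{lemma}\label{lem:cons}
Let $0\le k\le m$ and $l=\min(k,q)$. Then
\begin{equation}\label{eq:cons}
\|\bar U^k-u\|_{q-l}\le C\Dt^{l+1},
\end{equation}
and, if $k\ge1$,
\begin{equation}\label{eq:defect}
\|\I f_\delta(\Pi\bar U^{k-1})-f(u)\|_{q-l}\le C\Dt^l .
\end{equation}
\end{lemma}

\begin{proof}
The exact solution satisfies $u=\bar U^0+\bar\V\big(f(u)-\eps^{-1}\bar\rho(u)\big)$. By~\eqref{eq:b} and~\eqref{eq:step},
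\begin{equation}\label{eq:rhoder}
\sigma\|\dpt^j\bar\rho(u)\|_{q-j}\le C\sigma\eps\,\omega(t_n)\,\omega^j\le C\Dt\,\omega^j\qquad(0\le j\le q).
\end{equation}
Together with~\eqref{eq:duh}, the case $j=0$ gives~\eqref{eq:cons} for $k=0$.

Let $1\le k\le q$, assume~\eqref{eq:cons} at rank $k-1$, and put $Y=\Pi\bar U^{k-1}$. By Lemmas~\ref{lem:der} and~\ref{lem:approx},
$$
\|Y-u\|_{q-k+1}\le\|\Pi(\bar U^{k-1}-u)\|_{q-k+1}+\|\Pi u-u\|_{q-k+1}\le C\Dt^k .
$$
In particular $Y$ is close in $C^{q-k+1}$. Write
\begin{align*}
\I f_\delta(Y)-f(u)&=\I\big(f_\delta(Y)-f_\delta(u)\big)+\I\big(f_\delta(u)-f(u)\big)+(\I-1)f(u),\\
\sigma\big(\I\bar\rho(Y)-\bar\rho(u)\big)&=\sigma\I\big(\bar\rho(Y)-\bar\rho(u)\big)+\sigma(\I-1)\bar\rho(u).
\end{align*}
In $C^{q-k}$, the first line is $\bigO(\Dt^k)$ by~\eqref{eq:fd}, \eqref{eq:a} and Lemma~\ref{lem:approx}. This is~\eqref{eq:defect}. The second line is $\bigO(\Dt^{k+1})$ by~\eqref{eq:liprho}, \eqref{eq:rhoder} and Lemma~\ref{lem:approx}. Now~\eqref{eq:cons} follows from~\eqref{eq:duh}.

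If $k=m=q+1$, then $\|Y-\Pi u\|_0\le C\Dt^{q+1}$ and $\|\Pi u-u\|_1\le C\Dt^q$. The first bound and~\eqref{eq:lipf} control $f_\delta(Y)-f_\delta(\Pi u)$. The second and~\eqref{eq:fd} control $f_\delta(\Pi u)-f_\delta(u)$. Thus $\|f_\delta(Y)-f_\delta(u)\|_0+\|Y-u\|_0\le C\Dt^q$, and we finish as for $k=q$.
\end{proof}

We now compare the step started from $v=\bar v+e$ with the step started from $\bar v$. The difference is governed by the linear iteration
\begin{equation}\label{eq:lin}
W^0(t)=e^{-(t-t_n)\bar\Lambda/\eps}e,\qquad W^k=W^0+\bar\V\B\,\Pi W^{k-1}.
\end{equation}
Since $h\le\delta$, we have $\|W^k\|\le C\|e\|$ for $k\le m$.

\begin{lemma}\label{lem:lin}
Let $e$ be a grid function with $\|e\|_0\le\Dt$, and let $U^k$ be the iterates started from $v=\bar v+e$. For $0\le k\le m$, the function $U^k$ is close and
$$
\|U^k-\bar U^k-W^k\|\le C\Dt\,\|e\| .
$$
\end{lemma}

\begin{proof}
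First, $\|U^0-v\|_0\le C\sigma\|v_z\|_0\le C\Dt$. If $U^{k-1}$ is close, then~\eqref{eq:close} and~\eqref{eq:duh} give $\|U^k-U^0\|_0\le C\Dt$. So all iterates are close.

For $k\ge1$ put $Y=\Pi U^{k-1}$. We have $\rho_v(Y)=\bar\rho(Y)-(\Lambda_v-\bar\Lambda)Y$ and $\I Y=Y$, so that
$$
\dpt U^k=-\frac1\eps\bar\Lambda U^k+\I\Big[f_\delta(Y)-\frac1\eps\bar\rho(Y)\Big]-\frac1\eps(\Lambda_v-\bar\Lambda)(U^k-Y).
$$
For $k=0$ the same equation holds with $Y=0$ and without the bracket. The last term has no $x$-component, and $|\Lambda_v-\bar\Lambda|\le C|e|$ pointwise. By~\eqref{eq:duh} and~\eqref{eq:close}, its image under $\bar\V$ has norm at most
$$
C\sigma\|e\|\sup_I\big(\|U^k_z\|_0+\|Y_z\|_0\big)\le C\Dt\,\|e\| .
$$
Put $X^k=U^k-\bar U^k$. We have just shown that $X^0=W^0+\bigO(\Dt\|e\|)$. For $k\ge1$, Lemma~\ref{lem:lip} gives
$$
X^k=W^0+\bar\V\B\,\Pi X^{k-1}+\bigO\Big(\Dt\,\|e\|+\Dt\sup_I\|X^{k-1}\|\Big).
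$$
The operator $\bar\V\B\Pi$ is bounded by $C$, and the claim follows by induction on $k$.
\end{proof}

Write $S_n=S(\bar v)$ and $\|e\|_{S_n}^2=\langle S_ne,e\rangle$. This norm is uniformly equivalent to $\|\cdot\|$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:stab}
There is $\lambda_0\in(0,1]$, independent of $\eps$, $\Dt$ and $n$, such that for $\lambda\le\lambda_0$ and every grid function $e$,
$$
\|W^m(t_{n+1})\|_{S_n}\le(1+C\Dt)\,\|e\|_{S_n}.
$$
\end{lemma}

\begin{proof}
No constant in this proof depends on $\lambda\in(0,1]$. Let $\HH$ be the space of square integrable maps from $I$ to the grid functions, with the inner product $(Y,Y')=h^{-1}\int_I\langle Y,Y'\rangle\dd t$. Set
$$
[Y]^2=\sum_j\|G_j^pY\|_\HH^2,\qquad Y^k=\Pi W^k,\qquad \M=\Pi\bar\V\B .
$$
Then $Y^k=\sum_{i\le k}\M^iY^0$. Moreover $[Y^k]+\|Y^k\|_\HH\le C\|e\|$.

The function $W=W^m$ solves $\dpt W=-\eps^{-1}\bar\Lambda W+\B Y^{m-1}$. Since $S_n\B Y^{m-1}$ is a polynomial in time of degree less than $q$, we have $(S_nW,\B Y^{m-1})=(S_nY^m,\B Y^{m-1})$. With $Y^{m-1}=Y^m-\M^mY^0$, this gives the energy identity
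\begin{equation}\label{eq:energy}
\begin{aligned}
\tfrac12\|W(t_{n+1})\|_{S_n}^2-\tfrac12\|e\|_{S_n}^2={}&-\frac1\eps\int_I\langle S_nW,\bar\Lambda W\rangle\dd t\\
&+h(S_nY^m,\B Y^m)-h(S_nY^m,\B\M^mY^0).
\end{aligned}
\end{equation}
We bound the three terms in turn.

\textit{The relaxation term.} By~\eqref{eq:semigroup},
$$
\|W_z(t)\|\le C\Big(e^{-\mu(t-t_n)/\eps}+\frac{\min(h,\eps)}\delta\Big)\|e\| ,
$$
where the second term is absent if $D=0$. As $h\le\delta$, it follows that $\eps^{-1}\int_I\|W_z\|\dd t\le C\sigma\|e\|$. We also have $|S_n-S(\bar v_x,0)|\le C|\bar v_z|$. By Assumption~\ref{hyp:struct}(iii) and~\eqref{eq:small}, the first term is at most
$$
C\sigma\|\bar v_z\|_0\|e\|^2\le C\Dt\,\|e\|^2 .
$$
This ends the proof if $D=0$.

\textit{The transport term.} Call an operator $R$ on $\HH$ \textit{regular} if $R$ has norm at most $C$ and the commutators $RG_j-G_jR$ have norms at most $C\delta$. Sums and products of a bounded number of regular operators are regular. The shifts and $\Pi$ are regular. So are the multiplications by the Lipschitz functions $S_n$ and $B_j(\bar v)$, and so is $h^{-1}\bar\V$, by~\eqref{eq:semigroup}.

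The matrix $S_nB_j(\bar v)$ is symmetric and $\partial_j^\delta$ is skew-adjoint. Hence $2(S_nY,B_j(\bar v)\partial_j^\delta Y)$ is the quadratic form of their commutator, which is bounded by $C$. Furthermore,
$$
(S_nY,(G_j^*G_j)^pY)=(G_j^pS_nY,G_j^pY)\ge s_0\|G_j^pY\|_\HH^2-C\delta\|Y\|_\HH^2 .
$$
Therefore
\begin{equation}\label{eq:transport}
(S_nY^m,\B Y^m)\le C\|e\|^2-\frac{s_0}\delta[Y^m]^2 .
\end{equation}

\textit{The iteration error.} Each of the difference operators $\delta\partial_j^\delta$ and $(G_j^*G_j)^p$ is the product of $G_j$ and a fixed combination of shifts. So there are regular operators $R_j,R_j'$ such that
$$
\B=\frac1\delta\sum_jR_jG_j,\qquad \M=\frac h\delta\sum_jR_j'G_j .
$$
Up to the factor $\delta^{-1}(h/\delta)^m$, the operator $S_n\B\M^m$ is thus a finite sum of products of regular operators and $m+1=2p$ differences $G_j$. In each product we move $p$ differences to the far left and $p$ to the far right. This changes the product by an operator of norm at most $C\delta$. By Plancherel's identity, any product $G^\alpha$ of $p$ differences satisfies $\|(G^\alpha)^*Y\|_\HH=\|G^\alpha Y\|_\HH\le[Y]$. As $h/\delta\le\lambda$, we obtain
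$$
|(S_nY^m,\B\M^mY^0)|\le\frac{C\lambda^m}\delta[Y^m][Y^0]+C\|e\|^2 .
$$
Commuting $G_j^p$ with the powers of $\M$ gives in the same way
$$
[Y^m-Y^0]\le C\lambda[Y^0]+C\delta\|e\| .
$$
For $\lambda$ small it follows that $[Y^0]\le2[Y^m]+C\delta\|e\|$, and then
\begin{equation}\label{eq:itererr}
|(S_nY^m,\B\M^mY^0)|\le\frac{C\lambda^m}\delta[Y^m]^2+C\|e\|^2 .
\end{equation}

Choose $\lambda_0$ so small that $C\lambda_0^m\le s_0$ in~\eqref{eq:itererr}. Then the dissipation in~\eqref{eq:transport} absorbs the iteration error, and the right-hand side of~\eqref{eq:energy} is at most $C\Dt\|e\|^2$.
\end{proof}

\subsection{Uniform accuracy of the scheme}\label{sub:ua}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{hyp:struct} and~\ref{hyp:sol} hold, and fix $\lambda\in(0,\lambda_0]$. There are constants $C$ and $\Dt_0>0$ with the following property. For all $\Dt\le\Dt_0$, all $\eps\in(0,1]$ and all admissible meshes, the solution $U$ of the scheme~\eqref{eq:scheme} satisfies
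\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\|U(t)-u^\eps(t)\|\le C\Dt^q .
\end{equation}
If moreover $A$ is constant, then
\begin{equation}\label{eq:mod}
\sup_{0\le t\le T}\|U_z(t)-z^\eps(t)\|\le
\begin{cases}C\eps\,\Dt^q&\text{if }D=0,\\ C\eps\,\Dt^{q-1}&\text{if }D\ge1.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Put $e_n=U(t_n)-u(t_n)$, so that $e_0=0$, and suppose that $\|e_i\|_0\le\Dt$ for all $i\le n$. By~\eqref{eq:small}, $\|S_{i+1}-S_i\|_0\le C\Dt$. Lemmas~\ref{lem:cons}, \ref{lem:lin} and~\ref{lem:stab} then give
$$
\|e_{i+1}\|_{S_{i+1}}\le(1+C\Dt)\|e_i\|_{S_i}+C\Dt^{q+1}\qquad(i\le n).
$$
There are at most $C_0/\Dt$ steps, so $\|e_{n+1}\|\le C\Dt^q$ with $C$ independent of $n$. Hence $\|e_{n+1}\|_0\le C\Dt^{q-D/2}$. Because $q>1+D/2$, this is at most $\Dt$ when $\Dt_0$ is small enough, and the induction closes. Inside a step, Lemmas~\ref{lem:cons} and~\ref{lem:lin} give $\|U-u\|\le C\|e_n\|+C\Dt^{q+1}$. This proves~\eqref{eq:main}.

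Now let $A$ be constant. The function $U-u$ is continuous on $[0,T]$, vanishes at $t=0$, and solves on each step
$$
\dpt(U-u)=-\frac1\eps\Lambda(U-u)+r,\qquad r=\I f_\delta(\Pi U^{m-1})-f(u).
$$
By~\eqref{eq:defect}, \eqref{eq:lipf} and Lemma~\ref{lem:lin},
$$
\|r\|\le C\Dt^q+C(1+\|\B\|)\|e_n\| .
$$
This is $\bigO(\Dt^q)$ if $D=0$ and $\bigO(\Dt^{q-1})$ otherwise. Duhamel's formula on $[0,t]$ and~\eqref{eq:semigroup} give $\|U_z-z\|\le C\eps\sup\|r\|$, which is~\eqref{eq:mod}.
\end{proof}

\begin{remark}
For $D=0$, the proof uses neither the orthogonality of $\Pi$ nor the identity $m=2p-1$. One may then replace $\Pi$ by $\I$ and take $m=q$. For constant $A$, the scheme becomes an explicit exponential Runge-Kutta method of the usual kind~\cite{HO05}, applied directly to~\eqref{eq:ode}.
\end{remark}

\section{Application to hyperbolic relaxation systems}\label{sec:pde}

For $D\ge1$, Assumption~\ref{hyp:sol} asks for bounds on the exact solution that are uniform in $\eps$. We check in Subsection~\ref{sub:exist} that they hold for smooth data whose layer ends at equilibrium. Subsection~\ref{sub:ex} gives two examples.

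\subsection{Existence on a uniform time interval}\label{sub:exist}

The next statement is a variant of results of Yong~\cite{Yon99}, and we include a proof for completeness. We use the classical theory of symmetrizable hyperbolic systems~\cite[Chapter~2]{Maj84}. For fixed $\eps$, it provides a smooth local solution. This solution continues as long as its $H^s$ norm stays bounded, for some $s>1+D/2$, and its values stay in a compact subset of the interior of $\K$.

\begin{proposition}\label{prop:exist}
Let Assumption~\ref{hyp:struct} hold, and let $A,B_j,g,S$ and $u_0$ be of class $C^\infty$ and independent of $\eps$. Let $\Gamma(\tau,y)$ solve
$$
\partial_\tau\Gamma=-\Lambda(\Gamma)\Gamma,\qquad \Gamma(0,y)=u_0(y).
$$
Suppose that $\Gamma$ stays in a compact subset of the interior of $\K$, and that $\Gamma_z\to0$ uniformly in $y$ as $\tau\to\infty$. Then Assumption~\ref{hyp:sol} holds for some $T>0$.
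\end{proposition}

\begin{proof}
Fix an integer $s>q+1+D/2$. The function $\Gamma_z$ and its $y$-derivatives solve linear equations in $\tau$ whose matrices tend uniformly to $-A((u_0)_x,0)$. Each term of their sources contains a derivative of $\Gamma_z$ of lower order, or $\Gamma_z$ itself, as a factor. By induction on the order, $\|\Gamma_z(\tau)\|_{s+1}\le Ce^{-\gamma\tau}$ for some $\gamma\in(0,\mu/2)$.

Evaluate $\Gamma$ at $\tau=t/\eps$, and put
$$
w=u-\Gamma,\qquad \Theta(t)=\sup_{[0,t]}\|w\|_{H^s},\qquad \tilde\omega(t)=1+\eps^{-1}e^{-\gamma t/\eps}.
$$
We work on an interval contained in $[0,1]$ on which $\Theta\le\eta$, where $\eta\le1$ is a small constant. Then $u$ stays in a compact subset of the interior of $\K$, and $|z|\le Ce^{-\gamma t/\eps}+C\eta$. By~\eqref{eq:lyap}, if $\eta$ is small enough, the propagator of $\eps\dot\xi=-A(u)\xi$ from $t'$ to $t$ is bounded by $Ce^{-\mu(t-t')/(2\eps)}$.

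We have $w(0)=0$ and
$$
\dpt w=-\frac1\eps\Lambda(u)w-\frac1\eps R+f(u),\qquad R=(\Lambda(u)-\Lambda(\Gamma))\Gamma .
$$
The product rules in Sobolev spaces give $\|R\|_{H^s}\le Ce^{-\gamma t/\eps}\Theta$ and $\|f(u)\|_{H^{s-1}}\le C$, as well as
\begin{equation}\label{eq:comm}
\|\partial_y^\alpha(A(u)w_z)-A(u)\partial_y^\alpha w_z\|_{L^2}\le C\|w_z\|_{H^{|\alpha|-1}}\qquad(1\le|\alpha|\le s).
\end{equation}
Apply Duhamel's formula to $\partial_y^\alpha w_z$, successively for $|\alpha|=0,\dots,s-1$. This yields
\begin{equation}\label{eq:wz}
\|w_z\|_{H^{s-1}}\le C\eps+Ce^{-\gamma t/\eps}\Theta ,
\end{equation}
and hence $\|z\|_0\le C\eps\tilde\omega$ and $\|\dpt u\|_0\le C\tilde\omega$.

We now differentiate in time the energy $\sum_{|\alpha|\le s}\int\langle S(u)\partial_y^\alpha w,\partial_y^\alpha w\rangle\dd y$.
\begin{itemize}
\item The term $f(u)$ contributes at most $C$, by Assumption~\ref{hyp:struct}(ii), an integration by parts and the usual commutator estimate.
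\item The term $\dpt S(u)$ contributes at most $C\tilde\omega\Theta^2$. So does $-\eps^{-1}\Lambda(u)\partial_y^\alpha w$, since $\langle S(u)\xi,\Lambda(u)\xi\rangle\ge-C|z||\xi|^2$ by Assumption~\ref{hyp:struct}(iii).
\item By~\eqref{eq:wz}, the commutators~\eqref{eq:comm} and $R$ contribute at most $C+C\tilde\omega\Theta^2$.
\end{itemize}
Thus $\Theta(t)^2\le Ct+C\int_0^t\tilde\omega\Theta^2$. As $\int_0^1\tilde\omega\le C$, Gronwall's lemma gives $\Theta(t)^2\le Ct$. Choose $T\le1$ with $CT<\eta^2$. The solution then exists on $[0,T]$ and is bounded in $H^s\subset C^{q+1}$, and $\int_0^T\|z\|_0\dd t\le C\eps$.
\end{proof}

\subsection{Two nonlinear examples}\label{sub:ex}

\paragraph{The Jin-Xin system.} For a smooth flux $F$, consider
$$
\dpt v+\partial_y\tilde v=0,\qquad \dpt\tilde v+\partial_yv=\frac1\eps\big(F(v)-\tilde v\big).
$$
This is the relaxed conservation law of~\cite[Section~4.2]{CLT22}, where it is studied on a fixed grid. In the variables $x=v$ and $z=\tilde v-F(v)$ it has the form~\eqref{eq:pb}, with $A=1$, $g=0$ and
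$$
B_1=\begin{pmatrix}F'(x)&1\\1-F'(x)^2&-F'(x)\end{pmatrix},\qquad S=\begin{pmatrix}1-F'(x)^2&0\\0&1\end{pmatrix}.
$$
Assumption~\ref{hyp:struct} holds wherever $|F'|<1$. Proposition~\ref{prop:exist} applies to all smooth data with $|F'(v(0,\cdot))|<1$, whatever the size of $z(0,\cdot)$. For every $q\ge2$, we obtain the error $C\Dt^q$ on a time interval independent of $\eps$, with a constant independent of both $\eps$ and the grid.

\paragraph{The Broadwell model.} Here the relaxation rate depends on the state. With $c=n_0^2-n_+n_-$, the equations are
$$
\dpt n_\pm\pm\partial_yn_\pm=\frac c\eps,\qquad \dpt n_0=-\frac c\eps .
$$
Put $\varrho=n_++2n_0+n_-$ and $J=n_+-n_-$. In the variables
$$
x=(\varrho,J),\qquad z=n_++n_--\frac{\varrho^2+J^2}{2\varrho},
$$
the system has the form~\eqref{eq:pb} with $A=\varrho$. For positive densities, the matrix $\Diag(1/n_+,2/n_0,1/n_-)$ symmetrizes the system in the original variables. At equilibrium it maps $(1,-1,1)$ to $-\nabla c/n_0^2$. After the change of variables, this gives conditions (ii) and (iii) of Assumption~\ref{hyp:struct}. Each layer orbit is a segment that joins the initial state to an equilibrium with positive densities. Proposition~\ref{prop:exist} and~\eqref{eq:main} therefore apply to all smooth positive initial data.

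\begin{remark}
Our results concern smooth periodic solutions in the hyperbolic scaling. They say nothing about shocks or boundaries. Nor do they give bounds independent of the grid in the diffusive scaling, such as that of the telegraph equation in~\cite{CLT22}. We have not tested the scheme numerically.
\end{remark}

\section{Optimality for differential equations}\label{sec:opt}

In this section $D=0$ and $\Lambda$ is constant. Subsection~\ref{sub:lower} determines for which matrices the rate of Theorem~\ref{thm:main} can be reached. Subsection~\ref{sub:mod} compares~\eqref{eq:mod} with the corresponding statement of~\cite{CLT22}.

\subsection{Lower bounds on the uniform error}\label{sub:lower}

Let $\Lambda$ be any real $d\times d$ matrix such that $\sup_{\tau\ge0}|e^{-\tau\Lambda}|<\infty$. Without this condition, the solutions are not bounded uniformly in $\eps$ even for $f=0$. Consider the problems $\dot u=-\eps^{-1}\Lambda u+f(u)$ on $[0,1]$, with $\eps\in(0,1]$, $|u_0|\le1$ and $\|f\|_{C^q(\R^d)}\le1$.

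A \textit{method with $N$ evaluations} is a deterministic procedure that knows $\Lambda$, $\eps$ and $u_0$. It chooses $N$ points adaptively, receives the values of $f$ and of its derivatives at these points, and returns a function on $[0,1]$. Let $\mathcal E_N(\Lambda)$ be the infimum, over all such methods, of the supremum of the error over $t$, $\eps$, $u_0$ and $f$.

\begin{theorem}\label{thm:lower}
Let $q\ge2$. There are constants $c,C>0$, depending only on $\Lambda$ and $q$, such that for all $N\ge1$:
\begin{enumerate}[(i)]
\item if $\Lambda$ has no nonzero imaginary eigenvalue, then $cN^{-q}\le\mathcal E_N(\Lambda)\le CN^{-q}$;
\item otherwise, $\mathcal E_N(\Lambda)\ge cN^{-q/2}$.
\end{enumerate}
\end{theorem}

The lower bound in (i) is the classical one for non-stiff problems~\cite{Kac84}. We prove both lower bounds by the usual argument with two fields that the method cannot tell apart.

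\begin{proof}
A linear change of variables only affects the constants. Since the semigroup is bounded, the eigenvalues of $\Lambda$ have nonnegative real parts, and those on the imaginary axis are semisimple.

\textit{Upper bound in (i).} The matrix $\Lambda$ is similar to $\Diag(0,A)$, where the eigenvalues of $A$ have positive real parts. The solutions are bounded uniformly over the class, so both assumptions hold with uniform constants. Theorem~\ref{thm:main} gives the error $C\Dt^q$ with at most $mqC_0/\Dt$ evaluations. For bounded $N$, the method may simply return zero.

\textit{Lower bound in (i).} Take $\eps=1$ and $u_0=0$, and let $\mathsf e$ be the first basis vector. Choose $t_*\in(0,1]$ such that $(e^{-t\Lambda}\mathsf e)_1\ge1/2$ on $[0,t_*]$. Let $u^\psi$ be the solution for the field $f_\psi(u)=(\frac12+\psi(u_1))\mathsf e$.

Run the method on $f_0$, and split $[0,t_*/4]$ into $2N$ equal intervals. The interiors of at least $N$ of them contain the first coordinate of no evaluation point. Let $\psi\ge0$ be a sum of bumps supported in these interiors, with $\|\psi\|_{C^q}\le1/2$ and $\int\psi\ge cN^{-q}$. The method returns the same function for $f_0$ and for $f_\psi$. However, $|\dot u^\psi|\le C$ and $u_1^\psi(t_*)\ge t_*/4$, so Duhamel's formula gives
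$$
u_1^\psi(t_*)-u_1^0(t_*)\ge\frac12\int_0^{t_*}\psi(u_1^\psi(t))\dd t\ge c\int\psi\ge cN^{-q}.
$$

\textit{Lower bound in (ii).} There are coordinates $u=(\zeta,u')\in\C\times\R^{d-2}$ in which $\Lambda u=(-i\nu\zeta,\Lambda'u')$ with $\nu>0$. Take $u_0=(r_0,0)$ with a small $r_0>0$, write $\zeta=r_0e^{s+i\theta}$, and consider
$$
f_\psi(u)=\big((\kappa\chi(\zeta)+\psi(\zeta))\,\zeta,\ 0\big).
$$
Here $\chi$ is a fixed real cutoff function equal to $1$ for $|\zeta|\le r_0e^2$, the constant $\kappa\in(0,1]$ is so small that $\|f_0\|_{C^q}\le1/2$, and $0\le\psi\le\kappa$. On $[0,1]$ the solution satisfies
$$
\theta=\nu t/\eps,\qquad \dot s=\kappa+\psi(\zeta)\in[\kappa,2\kappa].
$$

Put $L=\lceil\sqrt{2N}\rceil$, and choose $\eps\in(0,1]$ so that the period $2\pi\eps/\nu$ is at most $1/(12L)$. Divide the annulus $\{0\le s\le\kappa\}$ into $L\times L$ equal cells in the coordinates $(s,\theta)$, and run the method on $f_0$. The interiors of at least $L^2/2$ cells contain the $\zeta$-component of no evaluation point. Let $\psi$ be a sum of bumps supported in these interiors. We take each bump equal to $c_1L^{-q}$ on the \textit{core} of its cell, that is, on the product of the middle thirds. If $c_1$ is a small constant, then $\psi\le\kappa$ and $\|f_\psi\|_{C^q}\le1$. Again the method cannot distinguish $f_\psi$ from $f_0$.

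The variable $s$ crosses the middle third of each row before time $1$, and each crossing lasts at least $1/(6L)$. A crossing therefore contains whole periods of total length at least $1/(12L)$. So the solution spends a time at least $1/(36L^2)$ in each core, and
$$
s(1)-\kappa=\int_0^1\psi(\zeta(t))\dd t\ge\frac{c_1}{72}L^{-q}\ge cN^{-q/2}.
$$
For $f_0$ we have $s(1)=\kappa$. The two solutions thus differ by at least $cN^{-q/2}$ at time $1$.
\end{proof}

\subsection{The modified norm}\label{sub:mod}

For $D=0$ and constant $A$, estimates~\eqref{eq:main} and~\eqref{eq:mod} give the order $q$ in the modified norm $|u|_\eps=|u+\eps^{-1}\Lambda u|$. In the arXiv version of~\cite{CLT22}, Theorem~3.3 asserts the order $n+1$ in this norm for the micro-macro decomposition of order $n$. The following example shows that this assertion fails for $n=1$, so that the restriction of~\eqref{eq:mod} to the setting of~\cite{CLT22} does not follow from that argument.

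Take $d_x=0$ and $\dot z=-z/\eps+z^2$ with $z(0)=1/2$. The construction of~\cite{CLT22} yields the change of variable $\Omega^{[1]}_\tau(v)=e^{-\tau}v-\eps e^{-2\tau}v^2$ and a constant macro part $v=1/2+\bigO(\eps)$. The micro part $w$ is $\bigO(\eps^2)$ and solves
$$
\dot w=-\frac w\eps-2\eps v^3e^{-3t/\eps}+\bigO(\eps^2),\qquad w(0)=0 .
$$
Apply one step of length $\Dt=\eps$ of the second-order exponential Runge-Kutta scheme with nodes $0$ and $1$. To leading order, the scheme replaces $e^{-3\tau}$ by its chord $\ell(\tau)$ over $[0,1]$. The error is therefore
$$
2\eps^2v^3\int_0^1e^{\tau-1}\big(\ell(\tau)-e^{-3\tau}\big)\dd\tau+\bigO(\eps^3),
$$
and the integral is positive by strict convexity. In the modified norm, the error is of exact order $\Dt$ rather than $\Dt^2$. The example does not affect the estimate of~\cite{CLT22} in the Euclidean norm.

\end{document}
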